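\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}. }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{The order and the number of powerfully nilpotent groups of given powerful coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Traustason and Williams proved that only finitely many powerfully nilpotent $p$-groups have a given powerful coclass $d$, by bounding their order by $p^{(d+1)^2}$. We show that the number of these groups is $p^{d^3/2+O(d^2)}$ and that their largest order is exactly $p^{1+d(d+1)/2}$. The groups that we construct to attain this order settle, for all odd primes, the conjecture of Traustason and Williams on groups with maximal tail. We also remove the restriction to exponent $p^2$ from their growth theorem: there are $p^{\alpha n^3+O(n^2)}$ powerfully nilpotent groups of order $p^n$, where $\alpha=\frac{9+4\sqrt2}{294}$.
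\end{abstract}

\section{Introduction and basic properties}

Powerfully nilpotent groups were introduced by Traustason and Williams in \cite{TW1}, together with a notion of powerful coclass. A central result there is that, for a fixed prime $p$, each powerful coclass $d$ contains finitely many groups. The proof shows that a group of order $p^n$, rank $r$ and exponent $p^e$ has $r,e\le d+1$, so that $n\le (d+1)^2$. Counting presentations then bounds the number of groups by $p^{O(d^4)}$. In this paper we replace these estimates, for odd $p$, by sharp ones. We prove that
$$n\le 1+\frac{d(d+1)}{2},$$
with equality attained for all $p$ and $d$ (Theorems \ref{order} and \ref{tail}). Our main result is that the number of groups of powerful coclass $d$ is
$$p^{\frac12 d^3+O(d^2)}$$
(Theorem \ref{main}).

It was conjectured in \cite[Section 4]{TW1} that for every $r$ there is a group of rank $r$ with a maximal tail of length $1+r(r-1)/2$. For $p>r$ such groups were found in \cite{TW2} by means of the Lazard correspondence. Our construction works for all odd $p$ and all $r$.

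The growth with respect to the order was determined in \cite{TW1} for groups of exponent $p^2$, and de las Heras and Traustason \cite{HT} did the same for some larger classes of groups of exponent $p^2$. The groups of rank $2$ and those of order at most $p^6$ are classified in \cite{TW3}. We obtain the growth of all powerfully nilpotent groups (Theorem \ref{growth}). The enumeration of all $p$-groups, begun by Higman \cite{Hi} and Sims \cite{Si}, has recently been made much more precise by Li and Qiao \cite{LQ} and by Su and Xia \cite{SX}. Those results have leading term $\frac{2}{27}n^3$ in the exponent and do not give the counts above.

Two ideas in our main proof come from that subject. One is Sims' use of the Jacobi identity to recover most commutators from a few of them. The other is to divide a count of presentations by the number of presentations of a single group, which also plays a part in \cite{LQ}.

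Throughout, $p$ is an odd prime unless stated otherwise. We count non-trivial finite $p$-groups up to isomorphism, and all implied constants are absolute.

\hd{Definition} A finite $p$-group $G$ is {\it powerful} if $[G,G]\le G^p$. A chain $N_0\ge N_1\ge\cdots\ge N_L$ of subgroups is {\it powerfully central} if $[N_i,G]\le N_{i+1}^p$ for $0\le i<L$. We call $G$ {\it powerfully nilpotent} (PN) if such a chain leads from $G$ to $\{1\}$. The least possible length $L$ is the {\it powerful class} $c$, and if $|G|=p^n$ then $d=n-c$ is the {\it powerful coclass}.

\medskip
Put $\hat Z_0(G)=\{1\}$ and $\hat Z_j(G)=\{g\in G:[g,G]\le \hat Z_{j-1}(G)^p\}$. Then $c$ is the least $j$ with $\hat Z_j(G)=G$. We use two further facts from \cite[Lemma 2.5 and Theorem 3.5]{TW1}: if $G$ is PN of exponent $p^e$, then
\begin{equation}\label{TW}
\hat Z_0(G)^p<\hat Z_1(G)^p<\cdots<\hat Z_{c-1}(G)^p\qquad\mbox{and}\qquad e\le d+1.
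\end{equation}
As $p\ge3$, the Hall--Petrescu formula (see \cite[Section 1.1]{LGM}) gives, in any group,
\begin{align}
(xy)^p&\equiv x^py^p \pmod{\gamma_2(K)^p\gamma_3(K)},&K&=\langle x,y\rangle,\label{H1}\\
[x^p,y]&\equiv[x,y]^p \pmod{\gamma_2(K)^p\gamma_3(K)},&K&=\langle x,[x,y]\rangle.\label{H2}
\end{align}

\hd{The power layers} Let $G$ be powerful and write $G_k=G^{p^k}$. The following facts can be found in \cite{LM} or \cite[Chapter 2]{DDMS}. We have $[G_k,G]\le G_{k+1}=G_k^p$, and every element of $G_{k+1}$ is the $p$th power of an element of $G_k$. The factors $W_k=G_k/G_{k+1}$ are vector spaces over $\mathbb F_p$, and taking $p$th powers induces surjective linear maps $\pi:W_k\to W_{k+1}$. If $a_1,\dots,a_r$ generate $G$ then $G=\langle a_1\rangle\cdots\langle a_r\rangle$. We also need Wilson's theorem \cite{Wi} (see also \cite{FA}) that $\{g\in G:g^{p^j}=1\}$ is a subgroup for each $j$.

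Put $r_k=\dim W_k$. Thus $r=r_0$ is the rank of $G$ and $n=\sum r_k$. Let $V=W_0$ and write $\bar a=aG_1$. Commutation induces an alternating bilinear map
$$\mu:V\times V\to W_1,\qquad \mu(\bar a,\bar b)=[a,b]G_2 .$$
For subspaces $U,U'$ we write $\mu(U,U')$ for the span of the values. By (\ref{H2}) and induction,
\begin{equation}\label{mu}
[a^{p^k},b]G_{k+2}=\pi^k\mu(\bar a,\bar b).
\end{equation}
In particular $\pi^k\mu(v,V)=0$ whenever $\pi^kv=0$. For $U\le V$ let $U^{(k)}$ be the preimage of $\pi^kU$ in $G_k$. Then $(U^{(k)})^p=U^{(k+1)}$, and by (\ref{mu})
\begin{equation}\label{crit}
[U^{(k)},G]\le (U'^{\,(k)})^p\iff \pi^k\mu(U,V)\le\pi^{k+1}U'.
\end{equation}

\begin{lemm}\label{roots}
Let $G$ be powerful, $j\ge1$ and $w\in G_j$. If $v\in V$ and $\pi^jv=wG_{j+1}$, then the coset $v$ contains exactly $p^{r_1+\cdots+r_j}$ solutions of $x^{p^j}=w$. The total number of solutions in $G$ is $p^{r_0+\cdots+r_{j-1}}$.
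\end{lemm}
\pf By (\ref{H1}) and induction on $j$, we have $(xu)^{p^j}\equiv x^{p^j}u^{p^j}$ modulo $G_{s+j+1}$ for $x\in G$ and $u\in G_s$. For $s\ge1$, call $xG_s$ good if $x^{p^j}\equiv w$ modulo $G_{s+j}$. This does not depend on the representative, and $v$ is good. A coset $xuG_{s+1}$ inside a good coset $xG_s$ is good exactly when $\pi^j(uG_{s+1})=x^{-p^j}wG_{s+j+1}$. There are $p^{r_s-r_{s+j}}$ such cosets. Multiplying over $s\ge1$ gives the first claim. The second follows as there are $p^{r_0-r_j}$ choices for $v$. $\Box$

\hd{Definition} A {\it basis} of a powerful group $G$ is a generating sequence $a_1,\dots,a_r$ whose orders $p^{e_1},\dots,p^{e_r}$ have product $|G|$. We call $(e_1,\dots,e_r)$ its {\it type}.

\medskip
For each $k$ the vectors $\pi^k\bar a_t$ with $e_t>k$ span $W_k$. As there are $n$ of them altogether, they form a basis of $W_k$, and $r_k=|\{t:e_t>k\}|$. Every element of $G$ has a unique normal form $a_1^{m_1}\cdots a_r^{m_r}$ with $0\le m_t<p^{e_t}$, and it lies in $G_k$ if and only if $p^k$ divides all the $m_t$. The next lemma is essentially \cite[Proposition 1.1 and Theorem 2.7]{TW1}.

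\begin{lemm}\label{flag}
A powerful group $G$ is PN if and only if there is a complete flag $V=V_0>V_1>\cdots>V_r=0$ with
$$\mu(V_{i-1},V)\le\pi V_i\qquad(1\le i\le r).$$
In that case $G$ has a basis with $\bar a_i\in V_{i-1}\setminus V_i$ for all $i$.
\end{lemm}
\pf The images $U_s$ in $V$ of the terms of a powerfully central chain satisfy $\mu(U_s,V)\le\pi U_{s+1}$, and any refinement to a complete flag has the required property. Conversely, given the flag, the groups $V_i^{(k)}$ form a powerfully central chain by (\ref{crit}).

Let $e_i$ be least with $\pi^{e_i}V_{i-1}=\pi^{e_i}V_i$. Then $|\{i:e_i>k\}|=r_k$, so $\sum e_i=n$. Some vector in $V_{i-1}\setminus V_i$ is killed by $\pi^{e_i}$, and by Lemma \ref{roots} it lifts to an element $a_i$ of order $p^{e_i}$. $\Box$

\hd{Definition} The {\it structure constants} of a basis are the exponents in the normal forms
$$[a_i,a_j]=a_1^{m_1(i,j)}\cdots a_r^{m_r(i,j)}\qquad(1\le i<j\le r).$$
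They are divisible by $p$. For $1\le k<e_t$, the coefficient of $p^k$ in the base $p$ expansion of $m_t(i,j)$ is its digit of {\it level} $k$ and {\it height} $e_t-1-k$.

\begin{lemm}\label{const}
(a) The digit of height $h$ in $m_t(i,j)$ is zero unless $e_i,e_j>h$.\\
(b) Let $G,H$ be powerful with bases $(a_t),(b_t)$ of the same type. If their structure constants agree modulo $p^k$, then $a_t\mapsto b_t$ induces an isomorphism $G/G_k\to H/H_k$.
\end{lemm}
\pf (a) Let $q=\min(e_i,e_j)$. The normal subgroup $\Omega=\{g:g^{p^q}=1\}$ contains $[a_i,a_j]$. By Lemma \ref{roots} its order is $\prod_tp^{\min(e_t,q)}$, so it consists precisely of the normal forms all of whose factors lie in $\Omega$. Hence the digits of height at least $q$ vanish.

(b) The images of the pairs $(a_t,b_t)$ in $G/G_k\times H/H_k$ satisfy the common commutator relations. They therefore generate a powerful subgroup, whose order is at most $\prod_tp^{\min(e_t,k)}=|G/G_k|=|H/H_k|$. This subgroup projects onto both factors and is thus the graph of an isomorphism. $\Box$

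\section{Bounding the order in terms of the powerful coclass}

In this section $G$ is PN, of order $p^n$, rank $r$, exponent $p^e$, powerful class $c$ and powerful coclass $d$. We fix a flag as in Lemma \ref{flag}. For $k\ge1$ put
$$C_k=\pi^{k-1}\mu(V,V)\le W_k,\qquad \ell_k=r_k-\dim C_k .$$
We write $x^+=\max(x,0)$.

\begin{lemm}\label{two}
For $k\ge1$ we have $\dim C_k\le(r_{k-1}-2)^+$.
\end{lemm}
\pf The map $\pi^{k-1}\mu$ is alternating and factors through $W_{k-1}\times W_{k-1}$. So $C_k=0$ if $r_{k-1}\le1$. Otherwise let $i$ be largest such that $\pi^{k-1}V_i$ has codimension $1$ in $W_{k-1}$. Then $C_k=\pi^{k-1}\mu(V_i,V)\le\pi(\pi^{k-1}V_{i+1})$, and $\pi^{k-1}V_{i+1}$ has dimension $r_{k-1}-2$. $\Box$

\begin{prop}\label{coclass}
We have
$$d\ \ge\ r+\ell_1-1+\sum_{k\ge2}(\ell_k-1)^+.$$
In particular $\sum_{k\ge1}(\ell_k-1)^+\le d+1-r$.
\end{prop}
\pf Fix $1\le k\le e$. The spaces $D_i=\pi^{k-1}\mu(V_i,V)$ descend from $D_0=C_k$ to $D_r=0$. Let $0=i_0<i_1<\cdots<i_m$ be the indices at which a value is taken for the first time. Then $m\le\dim C_k$ and $D_{i_m}=0$, while $D_{i_s}=D_{i_{s+1}-1}\le\pi^kV_{i_{s+1}}$ for $s<m$. By (\ref{crit}) the chain
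$$G_{k-1}=V_{i_0}^{(k-1)}\ge V_{i_1}^{(k-1)}\ge\cdots\ge V_{i_m}^{(k-1)}\ge G_k$$
is powerfully central. Join these chains for $k=1,\dots,e$ to get a powerfully central chain $G=N_0\ge\cdots\ge N_L=\{1\}$.

If $1\le i<L$ and $N_i^p=N_{i+1}^p$, then $N_i$ may be deleted. Thus $c$ is at most the number of distinct groups among $N_1^p,\dots,N_L^p$. Consider those groups $Q$ in this list with $G_{k+1}<Q\le G_k$. Each is one of the $V_{i_s}^{(k)}$ arising from the $k$th chain, so there are at most $\dim C_k+1$ of them. They correspond to a chain of non-zero subspaces of $W_k$, so there are also at most $r_k$. When $k=1$ there are at most $\dim C_1$, because $N_0$ is left out. Allowing for the trivial group, we get
$$c\le 1+(r_1-\ell_1)+\sum_{k\ge2}\bigl(r_k-(\ell_k-1)^+\bigr).$$
Subtracting this from $n=\sum r_k$ gives the result. $\Box$

\begin{theo}\label{order}
A powerfully nilpotent group of order $p^n$ and powerful coclass $d$ satisfies
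$$n\le1+\frac{d(d+1)}2 .$$
\end{theo}
\pf Suppose first that $\ell_1=0$. Then $C_k=W_k$ for all $k\ge1$, so $r_k\le(r_{k-1}-2)^+$ by Lemma \ref{two}. As $r_0\le d+1$, we get $r_k\le(d-k)^+$ for $k\ge1$, and the bound follows.

Now let $\ell_1\ge1$, so that $r_0\le d$ by Proposition \ref{coclass}. Suppose $k\ge 1$ and $r_k\ge2$. For $1\le j\le k$, Lemma \ref{two} gives $\ell_j-1\ge1+r_j-r_{j-1}$. Hence
$$d\ge r_0+\sum_{j=1}^k(\ell_j-1)\ge k+r_k.$$
It follows that $r_k\le d-k$ for all $k<d$ and that $r_d\le1$. By (\ref{TW}) we have $r_k=0$ for $k>d$. Adding up finishes the proof. $\Box$

\hd{Remark} The prime $2$ behaves differently. Let $G$ be a powerful $2$-group (that is, $[G,G]\le G^4$) with $e\ge2$, and let $f$ be least with $G^{2^f}$ cyclic. By \cite[Section 1 and Corollary 3.3]{TW1}, the groups $G^{2^k}$ form a powerfully central chain, $c\le e-1$, and $G^{2^f}$ is central. So $c\le f+1$ and $n\ge e+f\ge2c$, which means that $n\le2d$.

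\section{Groups with maximal tail}

A PN group $G$ has a {\it maximal tail of length} $\tau$ if $|\hat Z_j(G)^p|=p^j$ for $0\le j\le\tau$ and $\hat Z_\tau(G)^p=G^p$. We construct such groups as groups of polynomial permutations of $\Z/p^{r+1}\Z$ (for background on these see \cite{FK}). The model is the Witt algebra with its basis of divided powers. We replace the derivative by the difference operator $\Delta f(X)=f(X+1)-f(X)$, and so do not need the Lazard correspondence.

Let $\Lambda=\Z_{(p)}$ and let $R$ be the $\Lambda$-span of the polynomials $p^k\binom Xk$, $k\ge0$. As $p^k/k!\in\Lambda$, we have $R\subseteq\Lambda[X]$. The product $\binom Xi\binom Xj$ is an integral combination of the $\binom Xk$ with $k\le i+j$, so $R$ is a ring. Also $\Delta R\subseteq pR$. Let $M=\Lambda+pR$. It has the $\Lambda$-basis
$$\eps_0=1,\qquad \eps_k=p^{k+1}\binom Xk\quad(k\ge1),$$
and $\Delta\eps_0=0$, $\Delta\eps_1=p^2\eps_0$ and $\Delta\eps_k=p\eps_{k-1}$ for $k\ge2$. For $f,g\in M$ put
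$$f*g=g+f(X+g),$$
so that $X+f*g$ is the composite of $X+f$ with $X+g$.

\begin{lemm}\label{star}
If $f\in p^sM$ and $g\in p^tM$, then $f*g\equiv f+g+g(0)\Delta f$ modulo $p^{s+t+2}M$.
\end{lemm}
\pf Newton's formula gives $f(X+g)=\sum_k\binom gk\Delta^kf$. For $k\ge1$ we have $\Delta^kf\in p^{s+k+1}R$ and $k!\binom gk\in p^tR$. Since $p$ is odd, $p^k/k!\in p^2\Lambda$ for $k\ge2$. So the terms with $k\ge2$ lie in $p^{s+t+3}R\subseteq p^{s+t+2}M$. Finally $g-g(0)\in p^{t+1}R$, so $g\Delta f\equiv g(0)\Delta f$ modulo $p^{s+t+3}R$. $\Box$

\medskip
Fix $r\ge2$. Each $f\in M$ is constant modulo $p\Lambda[X]$, and hence $X+f$ induces a permutation of $\Z/p^{r+1}\Z$. By Lemma \ref{star} these permutations form a group $\Gamma$. Two elements of $M$ give the same permutation exactly when all coefficients of their difference, with respect to the $\binom Xk$, are divisible by $p^{r+1}$. We can thus identify $\Gamma$ with $(\bar M,*)$, where
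$$\bar M=(\Z/p^{r+1}\Z)\,\eps_0\oplus\bigoplus_{k=1}^{r-1}(\Z/p^{r-k}\Z)\,\eps_k .$$
The operator $\Delta$ and the value $f(0)$ modulo $p^{r+1}$ are well defined on $\bar M$.

\begin{lemm}\label{gamma}
(a) Every additive subgroup $Q$ with $p^{s+1}\bar M\le Q\le p^s\bar M$ is a normal subgroup of $\Gamma$ whose cosets are the additive cosets.\\
(b) For $f\in p^s\bar M$ and $g\in\bar M$, the commutator and $p$th power in $\Gamma$ satisfy
$$[f,g]\equiv g(0)\Delta f-f(0)\Delta g,\qquad f^p\equiv pf\pmod{p^{s+2}\bar M}.$$
(c) The group $\Gamma$ is PN of rank $r$, and $\Gamma^{p^s}=p^s\bar M$ for all $s$.
\end{lemm}
\pf (a) For $g\in Q$ and $f\in\bar M$, Lemma \ref{star} gives $f*g\equiv g*f\equiv f+g$ modulo $p^{s+1}\bar M$. Comparing sizes, we get $f*Q=Q*f=f+Q$.

(b) Let $h=g(0)\Delta f-f(0)\Delta g\in p^{s+1}\bar M$. Modulo $p^{s+2}\bar M$ we have $f*g\equiv g*f+h\equiv(g*f)*h$, and the first claim follows from (a). Induction on $m$ gives $f^m\equiv mf+\binom m2f(0)\Delta f$ with the same modulus. Now take $m=p$.

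(c) By (b) we have $p^{s+1}\bar M=(p^s\bar M)^p*p^{s+2}\bar M$, so $p^{s+1}\bar M=(p^s\bar M)^p$ by downward induction on $s$. Also $[\Gamma,\Gamma]\le p\bar M$. Thus $\Gamma$ is powerful of rank $r$, with $\Gamma^{p^s}=p^s\bar M$. We have $\mu(\bar\eps_k,\bar\eps_0)=\pi\bar\eps_{k-1}$ for $2\le k\le r-1$, and $\mu$ vanishes on all other unordered pairs of basis vectors. So Lemma \ref{flag} applies with $V_i=\langle\bar\eps_1,\dots,\bar\eps_{r-i}\rangle$ for $1\le i\le r$. $\Box$

\medskip
For $1\le s\le r$ and $0\le k\le(r-s-1)^+$ let
$$Q(s,k)=\langle p^s\eps_1,\dots,p^s\eps_k\rangle+p^{s+1}\bar M.$$
Together with $p\bar M$, these groups form a chain from $Q(r,0)=0$ to $p\bar M$ with all factors of order $p$. The term $Q'$ just above $Q=Q(s,k)$ is $Q(s,k+1)$ if $k<r-s-1$, and $p^s\bar M$ otherwise.

\begin{lemm}\label{step}
If $Q=Q(s,k)$ and $[f,\Gamma]\le Q$, then $f^p\in Q'$.
\end{lemm}
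\pf Write $f=\sum_{i=0}^{r-1}\lambda_i\eps_i$ with $0\le\lambda_i<p^{r-i}$ for $i\ge1$. By Lemma \ref{gamma}(a), $f*g-g*f\in Q$ for all $g$. Taking $g=\eps_0$ gives
$$\Delta f=p^2\lambda_1\eps_0+\sum_{i\ge2}p\lambda_i\eps_{i-1}\in Q.$$
For $i\ge2$, notice that $p\lambda_i\eps_{i-1}\ne0$ unless $\lambda_i=0$. Hence $p^{s-1}\mid\lambda_i$ for all $i\ge1$, and $p^s\mid\lambda_i$ for $i>k+1$. Next, $\eps_1*f-f*\eps_1$ takes the value $p^2\lambda_0$ at $0$, so $p^{s-1}\mid\lambda_0$. Thus $f\in p^{s-1}\bar M$, and $f^p\equiv pf$ modulo $p^{s+1}\bar M$. This settles the case $Q'=p^s\bar M$.

If $k<r-s-1$, then $[f,\eps_{r-s}]\equiv-p\lambda_0\eps_{r-s-1}$ modulo $p^{s+1}\bar M$. As $p^s\eps_{r-s-1}\notin Q$, we get $p^s\mid\lambda_0$. Hence $pf\in Q(s,k+1)$. $\Box$

\begin{theo}\label{tail}
For every odd prime $p$ and every $r\ge1$ there is a powerfully nilpotent group of rank $r$, powerful coclass $r$ and order $p^{1+r(r+1)/2}$ that has a maximal tail of length $1+r(r-1)/2$. The bound in Theorem \ref{order} is attained for all $p$ and $d$.
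\end{theo}
\pf For $r=1$ take the cyclic group of order $p^2$. For $r\ge2$ take $\Gamma$. It has the stated order, and $|\Gamma^p|=p^\tau$ with $\tau=1+r(r-1)/2$. Lemma \ref{step} and induction give $|\hat Z_j(\Gamma)^p|\le p^j$ for all $j$. Thus $c\ge\tau$, that is $d\le r$. Theorem \ref{order} gives $d\ge r$, so $d=r$ and $c=\tau$. By (\ref{TW}) we now have $|\hat Z_j(\Gamma)^p|=p^j$ for $j\le\tau$. The remaining value $d=0$ is covered by the group of order $p$. $\Box$

\section{Presentations and automorphisms}

The set of elements on which two Lie brackets have the same adjoint map is a subalgebra. We need an analogue for powerful groups whose presentations agree up to a given level.

Let $G,H$ be powerful with bases $(a_t),(b_t)$ of the same type. Suppose that their structure constants $m_t(i,j)$ and $m'_t(i,j)$ agree modulo $p^k$, where $k\ge1$. We use the bases to identify the layers $W_s$ of the two groups. Define an alternating bilinear map $\nu:V\times V\to W_k$ by
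$$\nu(\bar a_i,\bar a_j)=\sum_{t:\,e_t>k}\frac{m'_t(i,j)-m_t(i,j)}{p^k}\,\pi^k\bar a_t\qquad(i<j).$$
Thus $\nu=0$ exactly when the constants agree modulo $p^{k+1}$. Below, $\mu$ is the commutator map of $G$.

\begin{prop}\label{compare}
Let $A=\{v\in V:\nu(v,V)=0\}$. If $q\ge1$ and $\pi^qv\in\pi^{q-1}\mu(A,A)$, then $\pi^q\nu(v,V)=0$.
\end{prop}
\pf Let $\theta:G/G_k\to H/H_k$ be the isomorphism from Lemma \ref{const}(b), and let
$$Y=\{(g,h)\in G\times H:\theta(gG_k)=hH_k\}.$$
Put $x_t=(a_t,b_t)$ and $E_s=\{1\}\times H_{s+k}$ for $s\ge0$. Then $Y=\langle x_1,\dots,x_r\rangle E_0$ and $[E_s,Y]\le E_{s+1}=E_s^p$. Define normal subgroups of $Y$ by
$$Y_0=Y,\qquad Y_{s+1}=Y_s^p,\qquad T_s=Y_{s+1}E_s.$$
By induction $E_s\le Y_s$, so $Y_{s+1}\le T_s\le Y_s$. As $E_s/E_{s+1}$ is central and of exponent dividing $p$, we also have $T_s^p\le T_{s+1}$.

\medskip\noindent
{\it Step 1. For all $s$ we have $[Y_s,Y]\le T_s$ and $[T_s,Y]\le T_{s+1}$.}
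The first inclusion holds for $s=0$ because $Y/E_0\cong G$ is powerful. Assume it for $s$, and put $P=[Y_{s+1},Y]$. Then $[T_s,Y]\le PE_{s+1}$. Let $w\in Y_s$, $y\in Y$ and $K=\langle w,[w,y]\rangle$. Then $\gamma_2(K)\le[T_s,Y]\le T_s$ and $\gamma_3(K)\le[P,Y]E_{s+2}$. So (\ref{H2}) gives $[w^p,y]\in T_{s+1}[P,Y]$. Hence $P\le T_{s+1}[P,Y]$, and as $Y$ is nilpotent, $P\le T_{s+1}$. This is the first inclusion for $s+1$, and it implies the second for $s$.

\medskip\noindent
{\it Step 2. The natural maps $Y_s/T_s\to G_s/G_{s+1}$ and $E_s/E_{s+1}\to T_s/Y_{s+1}$ are isomorphisms.}
Both are surjective. By Step 1 and (\ref{H1}), the groups $Y_s/T_s$ are elementary abelian, and taking $p$th powers induces surjective homomorphisms $Y_s/T_s\to Y_{s+1}/T_{s+1}$. So $Y_s/T_s$ is generated by the images of the $x_t^{p^s}$, of which at most $r_s$ are non-trivial. Therefore $|Y_s:T_s|\le p^{r_s}$ and $|T_s:Y_{s+1}|\le p^{r_{s+k}}$. Since
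$$|Y|=|G|\,|H_k|=\prod_{s\ge0}p^{r_s+r_{s+k}},$$
all these inequalities are equalities.

\medskip\noindent
{\it Step 3. Commutators.} By Steps 1 and 2, commutation defines maps
$$\nu_s:Y_s\times Y\to T_s/Y_{s+1}\cong W_{s+k}$$
that are homomorphisms in each argument and vanish on $T_s\times Y$. We claim that
\begin{equation}\label{nu}
\nu_{s+1}(w^p,y)=\pi\nu_s(w,y)\qquad(w\in Y_s,\ y\in Y).
\end{equation}
For $K$ as above we now know that $\gamma_2(K)\le T_{s+1}$. So $[w^p,y]\equiv[w,y]^p$ modulo $T_{s+2}\le Y_{s+2}$, by (\ref{H2}). Write $[w,y]=y'\delta$ with $y'\in Y_{s+1}$ and $\delta\in E_s$. By (\ref{H1}), $(y'\delta)^p\equiv y'^p\delta^p$ modulo $E_{s+2}$, and hence $[w^p,y]\equiv\delta^p$ modulo $Y_{s+2}$. This proves (\ref{nu}).

The map $\nu_0$ factors through $Y/T_0\cong V$ in both arguments. We have $[x_i,x_j]=\prod_tx_t^{m_t(i,j)}\cdot(1,\delta)$, where the product lies in $Y_1$ and
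$$\delta\equiv\prod_tb_t^{\,m'_t(i,j)-m_t(i,j)}\pmod{H_{k+1}}.$$
So the map induced by $\nu_0$ is $\nu$.

\medskip\noindent
{\it Step 4. Conclusion.} Let $S$ be the preimage of $A$ in $Y$, so that $[S,Y]\le Y_1$. By (\ref{nu}), $\nu_1(y^p,w)=\pi\nu_0(y,w)=0$ for $y\in Y$ and $w\in S$. Thus $[S,Y,S]\le[Y_1,S]\le Y_2$, and the three subgroup lemma gives $[S,S,Y]\le Y_2$.

Let $x\in Y$ lie above $v$. By the hypothesis and Step 2, there is $z\in[S,S]\le Y_1$ with $x^{p^q}\equiv z^{p^{q-1}}$ modulo $T_q$. For all $y\in Y$ we then have
$$\pi^q\nu_0(x,y)=\nu_q(x^{p^q},y)=\nu_q(z^{p^{q-1}},y)=\pi^{q-1}\nu_1(z,y)=0.\qquad\Box$$

\medskip
We next find a basis of $V$ to which the proposition can be applied one vector at a time.

\begin{lemm}\label{seq}
Let $G$ be PN of exponent $p^e$. There are a basis $v_1,\dots,v_r$ of $V$ and integers $1\le q_i\le e$ such that, with $A_i=\langle v_1,\dots,v_i\rangle$,\\
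(a) $\pi^{q_i}v_i\in\pi^{q_i-1}\mu(A_{i-1},A_{i-1})$ for $1\le i\le r$;\\
(b) $|\{i:q_i>h\}|=\ell_h$ for all $h\ge1$.
\end{lemm}
\pf Take a flag as in Lemma \ref{flag}. Let $q_i$ be the least $q\ge1$ with
$$\pi^qV_{i-1}+C_q=\pi^qV_i+C_q.$$
This equality holds for $q=e$, and once it holds it persists for larger $q$. For fixed $h$, the chain of spaces $\pi^hV_i+C_h$ leads from $W_h$ to $C_h$ in steps of codimension at most $1$. This gives (b).

We choose $v_i\in V_{i-1}\setminus V_i$ recursively. Then $V=A_{i-1}\oplus V_{i-1}$, and for $q=q_i$ we get
$$\pi^qV_{i-1}\le C_q+\pi^qV_i\le\pi^{q-1}\mu(A_{i-1},A_{i-1})+\pi^qV_i.$$
So any vector in $V_{i-1}\setminus V_i$ can be adjusted by an element of $V_i$ to satisfy (a). $\Box$

\begin{coro}\label{aut}
If $G$ is PN of rank $r$ and powerful coclass $d$, then $|{\rm Aut}(G)|\le p^{r(2d+1)}$.
\end{coro}
\pf By Lemmas \ref{roots} and \ref{seq}(a), we can recursively choose $g_i$ in the coset $v_i$ so that $g_i^{p^{q_i}}\in\langle g_1,\dots,g_{i-1}\rangle$. These elements generate $G$. Once the images of $g_1,\dots,g_{i-1}$ under an automorphism are known, so is the $p^{q_i}$th power of the image of $g_i$. By Lemma \ref{roots} this leaves at most $p^{rq_i}$ possibilities for that image. Finally, by Lemma \ref{seq}(b), Proposition \ref{coclass} and (\ref{TW}),
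$$\sum_iq_i=r+\sum_{h=1}^{e-1}\ell_h\le r+(d+1-r)+(e-1)\le2d+1.\qquad\Box$$

\section{Growth of PN groups of given powerful coclass}

\begin{prop}\label{upper}
Let $d\ge1$. The number of PN groups of powerful coclass $d$ and rank $r$ is at most
$$p^{\,r^3/2+r^2(d+1-r)+O(d^2)}.$$
\end{prop}
\pf For each such group $G$, fix a basis $(a_t)$, and fix vectors $v_i$ and integers $q_i$ as in Lemma \ref{seq}. The {\it shape} of $G$ consists of the type $(e_t)$, the sequence $(q_i)$ and the matrix expressing the $v_i$ in terms of the $\bar a_t$. As $r,e\le d+1$, there are at most $(d+1)^{2r}p^{r^2}=p^{O(d^2)}$ shapes. Fix one of them. It determines all the $r_h$ and $\ell_h$, and it allows us to identify the spaces $V$, with their vectors $\bar a_t$ and $v_i$, for all the groups of this shape.

Call a basis $(a'_t)$ of $G$ {\it admissible} if $a'_t\in a_tG_1$ and $a_t'$ has order $p^{e_t}$ for all $t$. By Lemma \ref{roots}, the number of admissible bases of $G$ is
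$$\prod_tp^{r_1+\cdots+r_{e_t}}=p^{\sum_{h\ge1}r_{h-1}r_h}.$$
Let $\mathcal S$ be the set of systems of structure constants that arise from admissible bases of groups of our shape. By Lemma \ref{const}(b), each system determines its group, and two bases of $G$ with the same system differ by an automorphism. By Corollary \ref{aut}, the number of groups of our shape is therefore at most
\begin{equation}\label{orbit}
|\mathcal S|\cdot p^{\,r(2d+1)-\sum_{h\ge1}r_{h-1}r_h}.
\end{equation}

We now bound $|\mathcal S|$. Given a system, and given $t$ and $0\le h\le e_t-2$, let $\omega_{t,h}$ be the alternating form on $V$ whose value on $(\bar a_i,\bar a_j)$, for $i<j$, is the digit of height $h$ in $m_t(i,j)$. For each $h$ there are $r_{h+1}$ such forms. We record
\begin{itemize}
\item[(i)] the forms $\omega_{t,0}$;
\item[(ii)] the linear maps $\omega_{t,h}(v_i,\cdot)$ for all $t$, $h$ and $i$ with $1\le h<q_i$.
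\end{itemize}
By Lemma \ref{const}(a), a map in (ii) vanishes on each $\bar a_j$ with $e_j\le h$, so it is given by $r_h$ values. By Lemma \ref{seq}(b), there are $\ell_h$ indices $i$ for each $h$. The record thus consists of
$$\binom r2r_1+\sum_{h\ge1}\ell_hr_hr_{h+1}$$
elements of $\mathbb F_p$.

We claim that the record determines the system. Take two systems, arising from groups $G$ and $H$, with forms $\omega_{t,h}$ and $\omega'_{t,h}$ and with the same record. They agree modulo $p$. Suppose that they agree modulo $p^k$. The map $\nu$ of Section 4 is then
$$\nu(v,w)=\sum_{t:\,e_t>k}(\omega'_{t,\,e_t-1-k}-\omega_{t,\,e_t-1-k})(v,w)\;\pi^k\bar a_t.$$
We show by induction on $i$ that $\nu(v_i,V)=0$. If this holds for $v_1,\dots,v_{i-1}$, then Lemma \ref{seq}(a) and Proposition \ref{compare} give $\pi^{q_i}\nu(v_i,V)=0$. So the coordinates of $\nu(v_i,w)$ with $e_t-1-k\ge q_i$ vanish. Those with $e_t-1-k<q_i$ vanish because the records are equal. Hence $\nu=0$, and the systems agree modulo $p^{k+1}$. The claim follows by induction on $k$.

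Substituting in (\ref{orbit}), we see that the logarithm to base $p$ of the number of groups of our shape is at most
$$\binom r2r_1+\sum_{h\ge1}r_h(\ell_hr_{h+1}-r_{h-1})+r(2d+1)\le\frac{r^3}2+r^2\sum_{h\ge1}(\ell_h-1)^++r(2d+1).$$
Proposition \ref{coclass} now finishes the proof. $\Box$

\medskip
For the lower bound we use a standard change of the multiplication by a bilinear cocycle. Let $B$ be a powerful group of order $p^n$ with basis $(a_t)$ and rank $r$, and let $D\le B^p$ be central and elementary abelian. For an alternating bilinear map $\beta:V\times V\to D$, let $B_\beta$ be the set $B$ with the product
$$g\circ h=gh\,\beta(\bar g,\bar h)^{1/2}.$$
This is a group. Powers are unchanged, and so are products in which one factor lies in $B^p$. The commutator of $g$ and $h$ becomes $[g,h]\beta(\bar g,\bar h)$. Hence $B_\beta$ is powerful with basis $(a_t)$, and different maps $\beta$ give different structure constants. A group of order $p^n$ and rank $r$ has at most $p^{nr}$ bases, so
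\begin{equation}\label{twist}
N\mbox{ different maps }\beta\mbox{ give at least }Np^{-nr}\mbox{ isomorphism types.}
\end{equation}

\begin{prop}\label{lower}
For $r\ge3$ there are at least $p^{\,r\binom r2-r-3r^2}$ PN groups of rank $r$, exponent $p^3$ and powerful coclass $r+2$.
\end{prop}
\pf Let $B$ be the semidirect product of $\langle a_1\rangle\times\cdots\times\langle a_{r-1}\rangle$ by $\langle x\rangle$, where all generators have order $p^3$ and
$$[a_i,x]=a_{i+1}^p\quad(i\le r-2),\qquad[a_{r-1},x]=1.$$
The automorphism induced by $x$ has order dividing $p^2$. Thus $B$ is powerful of order $p^{3r}$, and $D=B^{p^2}$ is central of order $p^r$. There are $p^{r\binom r2-r}$ maps $\beta$ with $\beta(\bar a_{r-1},\bar x)=x^{p^2}$. By (\ref{twist}) it suffices to show that each of the groups $G=B_\beta$ is PN of powerful class $2r-2$.

The map $\mu$ of $G$ is that of $B$. For $0\le j\le r-2$ let $U_j$ be spanned by the last $j$ of the vectors $\bar a_1,\dots,\bar a_{r-1}$, and let $U_{r-1}=V$. By pairing $v$ with $\bar a_1$ and with $\bar x$, we see that for $1\le j\le r-1$
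\begin{equation}\label{U}
\mu(v,V)\le\pi U_{j-1}\iff v\in U_j.
\end{equation}
Notice also that $[G_1,G]=\pi^2U_{r-2}$, which does not contain $x^{p^2}$.

We show that $\hat Z_j(G)=U_j^{(1)}$ for $1\le j\le r-1$. By induction, or trivially when $j=1$, we have $\hat Z_{j-1}(G)^p=\pi^2U_{j-1}\le[G_1,G]$. If $g\in\hat Z_j(G)$, then $\mu(\bar g,V)=0$, so $g\in a_{r-1}^\lambda G_1$ for some $\lambda$. Then $[g,x]\equiv x^{\lambda p^2}$ modulo $[G_1,G]$, which forces $p\mid\lambda$. So $\hat Z_j(G)\le G_1$, and the claim follows from (\ref{mu}) and (\ref{U}).

In particular $\hat Z_{r-1}(G)^p=G_2$. Using (\ref{U}) again, we get $\hat Z_{r-1+j}(G)=U_j^{(0)}$ for $1\le j\le r-1$. This reaches $G$ exactly when $j=r-1$. $\Box$

\medskip
We can now prove the main result.

\begin{theo}\label{main}
For every odd prime $p$, the number of powerfully nilpotent $p$-groups of powerful coclass $d$ is
$$p^{\frac12d^3+O(d^2)}.$$
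\end{theo}
\pf The lower bound is Proposition \ref{lower} with $r=d-2$. For the upper bound put $b=d+1$. For $1\le r\le b$ we have
\begin{equation}\label{gap}
\frac{b^3}2-\Bigl(\frac{r^3}2+r^2(b-r)\Bigr)=\frac{(b-r)(b^2+br-r^2)}2\ge\frac{b^2(b-r)}2\ge0.
\end{equation}
Now sum the bound in Proposition \ref{upper} over $r$. $\Box$

\hd{Remark} Comparing (\ref{gap}) with the lower bound shows that there is an absolute constant $\kappa$ such that the proportion of groups of powerful coclass $d$ that have rank less than $d-\kappa$ tends to $0$ as $d$ tends to infinity.

\section{Growth of PN groups of arbitrary exponent}

Put
$$\rho=\frac{4+\sqrt2}7,\qquad\alpha=\frac{\rho^2}{12}=\frac{9+4\sqrt2}{294},$$
and notice that $1/\rho=2-1/\sqrt2$. The number $\alpha$ is the constant computed in \cite[Section 5]{TW1} for groups of exponent $p^2$. (Its denominator is misprinted as $394$ in the abstract and in Theorem 5.1 of that paper.)

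\begin{lemm}\label{ineq}
Let $r_0\ge r_1\ge\cdots\ge0$ be real numbers, almost all zero, with sum $n$. Then
$$\frac12\sum_{h\ge0}r_h^2r_{h+2}+\frac{r_0^3-(r_0-r_1+r_2)^3+r_2^3}6\le\alpha n^3.$$
\end{lemm}
\pf Let $m=r_0+r_1+r_2$. Since $r_1\le m/2$ and $3\alpha>1/8$,
$$\frac12\sum_{h\ge1}r_h^2r_{h+2}\le\frac{m^2(n-m)}8\le\alpha(n^3-m^3).$$
It remains to bound the other terms by $\alpha m^3$, and by homogeneity we may take $m=1$. Write $a=r_0$, $z=r_2$ and $u=r_0-r_1+r_2=2a+2z-1$. We need $F\le6\alpha$, where $F=3a^2z+a^3-u^3+z^3$.

Let $\theta=a/\sqrt2$ and $\xi=1-a/\rho$, so that $u-\theta=2z-\xi$. The identity $u^3=3\theta^2u-2\theta^3+(u-\theta)^2(u+2\theta)$ gives
$$F=\tfrac32a^2-a^3/\rho+z^3-(2z-\xi)^2(u+2\theta).$$
Hence
$$6\alpha-F=\rho(a+\rho/2)\,\xi^2+(u+2\theta)(2z-\xi)^2-z^3.$$
As $a,u\ge z$ and $\rho>1/2$, the coefficients of both squares are at least $z/2$. Also $\xi^2+(2z-\xi)^2\ge2z^2$. Thus $6\alpha-F\ge0$. $\Box$

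\begin{theo}\label{growth}
For every odd prime $p$, the number of powerfully nilpotent groups of order $p^n$ is $p^{\alpha n^3+O(n^2)}$. It is at most $2^{n-1}p^{\alpha n^3}$ for all $n\ge1$.
\end{theo}
\pf Choose in each group a basis as in Lemma \ref{flag}. There are $2^{n-1}$ possible types. Fix one of them. By Lemma \ref{const}(b), it suffices to show that at most $\alpha n^3$ digits of the structure constants can be non-zero.

By Lemma \ref{const}(a), at most $\binom{r_h}2r_{h+2}$ digits of height $h$ and level at least $2$ can be non-zero. By the choice of basis, the digit of level $1$ in $m_t(i,j)$ is zero unless $i<j<t$. If $e_t\ge3$, then this digit has positive height, so we also need $e_i,e_j\ge2$.

Let $y=r_0-r_1$, and let $t_0<t_1<\cdots<t_{r_1-1}$ be the indices $t$ with $e_t\ge2$. The index $t_s$ accounts for at most $(y+s)^2/2$ digits of level $1$, and for at most $s^2/2$ if $e_{t_s}\ge3$. The latter case occurs for exactly $r_2$ values of $s$. As $(y+s)^2-s^2$ is non-decreasing in $s$, the sum of these bounds is largest when they are the first $r_2$ values. So level $1$ contributes at most
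$$\sum_{s=0}^{r_2-1}\frac{s^2}2+\sum_{s=r_2}^{r_1-1}\frac{(y+s)^2}2\le\frac{r_2^3+r_0^3-(y+r_2)^3}6$$
digits. Lemma \ref{ineq} now gives the upper bound.

For the lower bound we use the groups of \cite[Section 5]{TW1}. For large $n$ let $r=\lfloor\rho n\rfloor$ and $y=2r-n=\rho n/\sqrt2+O(1)$. Let $B$ be abelian, with basis elements $a_1,\dots,a_y$ of order $p$ and $a_{y+1},\dots,a_r$ of order $p^2$. Then $|B|=p^n$. If $\beta(\bar a_i,\bar a_j)\in\langle a_t^p:t>j\rangle$ for all $i<j$, then $B_\beta$ is PN by Lemma \ref{flag}. The number of such maps $\beta$ is $p^N$, where
$$N=\binom r3-\binom y3=\frac{\rho^3}6\Bigl(1-\frac1{2\sqrt2}\Bigr)n^3+O(n^2)=\alpha n^3+O(n^2).$$
The result follows from (\ref{twist}). $\Box$

\end{document}
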